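\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CBB}{\mathrm{CBB}}
\newcommand{\ma}{\tilde\angle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cone}{Cone}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Warped products in arbitrary dimension]{Warped products of arbitrary dimension with a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander and Bishop characterized the finite-dimensional warped products with curvature bounded below, for warping functions that are Lipschitz on bounded sets. We give a characterization that holds for all intrinsic bases and fibers and all continuous warping functions. Finite dimension, local compactness and existence of geodesics are not required. Their boundary gluing condition is replaced by one pointwise inequality: where the warping function is positive, its ascending slope is at most its descending slope. The main tool is a doubling theorem proved without induction on dimension.
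\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine when a warped product $B\times_fF$ of intrinsic metric spaces has curvature $\ge\kappa$, with no restriction on dimension.

In finite dimensions, Alexander and Bishop found sufficient conditions in \cite{AB04} and proved them necessary in \cite[Theorem 2.3]{AB16}; see also the survey \cite{K1}. Their companion theorem on upper curvature bounds already allows infinite dimension, and we do not discuss it. For lower bounds, the only dimension-free results we know of concern products and the model cones and suspensions, which have one-dimensional base \cite{AKP}.

Finite dimension enters \cite{AB16} in the statement as well as in the proof. One of the conditions there requires gluing two copies of $B$ along part of $\partial B$, and the boundary is defined by induction on dimension. Perelman's doubling theorem \cite{Pm} and its extensions \cite{Pt97,M,GL} are likewise finite-dimensional. We replace the gluing condition by an inequality between two slopes of $f$. This also simplifies the finite-dimensional theorem, since one no longer has to verify a curvature bound on an auxiliary space. Moreover, the Lipschitz property of $f$ becomes a conclusion instead of a hypothesis.

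Necessity is proved by expanding distances between nearby horizontal leaves, and by a descent lemma modeled on the comparison with cones of Crandall, Evans and Gariepy \cite{CEG}. For sufficiency we keep the plan of \cite{AB04}: approximate by chains of thin strips when the fiber is an interval, iterate to reach model fibers, and finish by fiber independence. The main new step is to double a strip in arbitrary dimension. There the slope inequality forces a reflection law at each point where a geodesic crosses the gluing set. We pass from this law to a distance estimate using radial curves, as Petrunin does in the Key Lemma of \cite{Pt12}.

\section{Statement of theorems}

Let $M^\kappa$ be the model surface of curvature $\kappa$, and $\varpi^\kappa\in(0,\infty]$ its diameter. We write $\ma(x;y,z)$ for the model angle at $x$. By $X\in\CBB^\kappa$ we mean that $X$ is a complete intrinsic space of diameter $\le\varpi^\kappa$ in which
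\[
\ma(x_0;x_1,x_2)+\ma(x_0;x_2,x_3)+\ma(x_0;x_3,x_1)\le2\pi
\]
whenever the three angles are defined. This inequality is called $(1+3)^\kappa$. Thus we use the definition of \cite{AB16} with finite dimension omitted.

Let $\sn^\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. Put $\cs^\kappa=(\sn^\kappa)'$ and $\md^\kappa(s)=\int_0^s\sn^\kappa$. An omitted superscript is $\kappa$. We call a continuous function \emph{$\kappa$-concave} if it satisfies $f''+\kappa f\le0$, in the generalized sense, along every unit-speed geodesic. The \emph{ascending and descending slopes} of $f$ are
\[
|\nabla^\pm f|(p)=\limsup_{q\to p}\frac{\max\{\pm(f(q)-f(p)),\,0\}}{|pq|}\in[0,\infty].
\]

\begin{thm}\label{main}
Let $B$ and $F$ be intrinsic spaces, each with more than one point. Let $f:B\to[0,\infty)$ be continuous, with $Z=f^{-1}(0)\ne B$. Then $B\times_fF\in\CBB^\kappa$ if and only if:
\begin{enumerate}
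\item $B\in\CBB^\kappa$ and $f$ is $\kappa$-concave;
\item $|\nabla^+f|\le|\nabla^-f|$ on $B-Z$;
\item the number $\kappa_F=\sup_{B-Z}\bigl(|\nabla^+f|^2+\kappa f^2\bigr)$ is finite, and $F\in\CBB^{\kappa_F}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{const}
Under the conditions of Theorem \ref{main}, $f$ is Lipschitz on bounded sets. If $Z=\emptyset$, then $\kappa\le0$ and $\kappa_F=\kappa(\inf f)^2$. If $Z\neq\emptyset$, then
\[
\kappa_F=\sup_Z|\nabla^+f|^2=\sup_{B-Z}\Bigl(\frac f{\sn\circ\dist_Z}\Bigr)^2 .
\]
\end{thm}

\begin{cor}
Let $B\in\CBB^\kappa$ have finite positive dimension, and let $f\ge0$ be Lipschitz, $\kappa$-concave and not identically zero. Glue two copies of $B$ along the closure of $\partial B-Z$ to obtain $B^\dag$, and let $f^\dag$ equal $f$ on each copy. Then condition \emph{(2)} holds if and only if $B^\dag\in\CBB^\kappa$ and $f^\dag$ is $\kappa$-concave.
\end{cor}

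\begin{proof}
Take for $F$ a sufficiently short interval, and compare Theorem \ref{main} with \cite[Theorem 2.3]{AB16}.
\end{proof}

\begin{rems}
(a) When $B$ is an interval, (2) says that the inward derivative of $f$ is nonpositive at endpoints outside $Z$. This is the boundary condition used in \cite{K2}. The quantity in (3) appears in \cite[Proposition 3.1]{AB04}.

(b) Let $B\in\CBB^{-1}$ be arbitrary, let $A\subset B$ be nonempty, and put $f=\cosh\circ\dist_A$. Then $B\times_fF\in\CBB^{-1}$ exactly when $F\in\CBB^{-1}$. Similarly, let $B$ be a proper closed convex subset of a Hilbert space with nonempty interior, and $f$ the distance to its complement. Then $B\times_fF\in\CBB^0$ exactly when $F\in\CBB^1$.

(c) Condition (2) is needed even when there are no faces of codimension one. On $B=\{x\in L^2[0,1]:0\le x\le1\}$, the affine function $f(x)=1+\int x$ violates it at $x=0$.
\end{rems}

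\section{Background and conventions}

Geodesics are minimizing. We fix a nonprincipal ultrafilter $\omega$ on the natural numbers.

\subsection{Tools}
The following facts hold for $X\in\CBB^\kappa$ of any dimension; see \cite{AKP}.

\begin{enumerate}
\item[(T1)] Geodesics do not branch. The angle of a hinge is at least its model angle, and adjacent angles sum to $\pi$. Along unit-speed geodesics, $y=\md\circ\dist_x$ satisfies $y''+\kappa y\le1$. Every triple has perimeter $\le2\varpi^\kappa$. An ultralimit of spaces $X_n\in\CBB^{\kappa_n}$, $\kappa_n\to\kappa$, is geodesic and lies in $\CBB^\kappa$.

\item[(T2)] (Plaut) For each $p$, the points joined to $p$ by a geodesic are dense.

\item[(T3)] The tangent cone $T_zX$, that is, the cone over the completed space of geodesic directions, embeds naturally and isometrically in $\lim_\omega(nX,z)$. A locally Lipschitz semiconcave function $h$ has a Lipschitz differential $d_zh$ on $T_zX$, and a gradient satisfying $d_zh(v)\le\langle\nabla_zh,v\rangle$. Vectors $v,v^*$ are \emph{polar} if $\langle v,x\rangle+\langle v^*,x\rangle\ge0$ for all $x\in T_zX$. Every $v$ has a polar vector $v^*$ with $|v^*|\le|v|$.

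\item[(T4)] A space in $\CBB^0$ that contains a line splits as a product with that line.

\item[(T5)] If $0<s_0=|zy|<\varpi^\kappa/2$, there is a \emph{radial curve} $\sigma:[s_0,\varpi^\kappa/2)\to X$ with respect to $z$, with $\sigma(s_0)=y$. It is $1$-Lipschitz, and $\sigma^+(s)=a(s)\nabla_{\sigma(s)}\dist_z$ with $0\le a(s)\le1$. In particular $|z\,\sigma(s)|$ is nondecreasing. If $0<|zx|<\varpi^\kappa/2$, then $|x\,\sigma(s)|$ is at most the third side of the model hinge with sides $|zx|$, $s$ and angle $\ma(z;x,y)$.
\end{enumerate}

We use three further statements from \cite{AKP}. First, a complete intrinsic space satisfying $(1+3)^\kappa$ has diameter $\le\varpi^\kappa$, unless it is a circle or a possibly unbounded interval. Second, if $F$ is complete and intrinsic and $\cone F\in\CBB^0$, then $F\in\CBB^1$. The third is Alexandrov's lemma: for four distinct points of a metric space with $|pz|+|zq|=|pq|$ and mutual distances $<\varpi^\kappa/2$,
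\begin{equation}\label{alex}
\ma(z;p,x)+\ma(z;q,x)\le\pi\iff\ma(q;p,x)\le\ma(q;z,x).
\end{equation}

\begin{thm}[Petrunin \cite{Pt12}]\label{glob}
If $(1+3)^\kappa$ holds in a neighborhood of each point of a geodesic space, then it holds for all quadruples in the completion.
\end{thm}

\subsection{Concave functions}
If $f$ is $\kappa$-concave on $X\in\CBB^\kappa$ and $0<|pq|<\varpi^\kappa$, then (T2) gives
\begin{equation}\label{secant}
|\nabla^+f|(p)\ge\frac{f(q)-f(p)\cs|pq|}{\sn|pq|}.
\end{equation}

\begin{lem}\label{mid}
Let $X\in\CBB^\kappa$.
\begin{enumerate}
\item[(a)] Suppose a geodesic $[pq]$ extends beyond $q$. Then constant-speed curves from $p$ to $q$ whose lengths tend to $|pq|$ converge uniformly to $[pq]$.
\item[(b)] A continuous $f$ is $\kappa$-concave if and only if, whenever $|xy|<\varpi^\kappa$, there are points $m_n$ with $|xm_n|,|m_ny|\to|xy|/2$ and
\[
\liminf\,2\cs(|xy|/2)\,f(m_n)\ge f(x)+f(y).
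\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ultralimit of any subsequence of the curves is a geodesic from $p$ to $q$ in the ultrapower $X^\omega$. It equals $[pq]$, since geodesics in $X^\omega$ do not branch.

(b) Necessity follows from (T2). Conversely, by (a) the condition gives the midpoint inequality for $\kappa$-concavity on every interior subsegment of a geodesic.
\end{proof}

By (b), an ultralimit of $\kappa_n$-concave functions on spaces in $\CBB^{\kappa_n}$, $\kappa_n\to\kappa$, is $\kappa$-concave, provided the functions are uniformly bounded and uniformly Lipschitz on bounded sets.

\section{Warped products}

Assign to a Lipschitz curve $(\gamma_B,\gamma_F)$ in $B\times F$ the length
\[
\int\sqrt{v_B^2+(f\circ\gamma_B)^2v_F^2},
\]
where $v_B,v_F$ are the speeds of its components. The infimum of lengths is a pseudometric, and $B\times_fF$ is the associated metric space. For locally Lipschitz $f$ this is the space of \cite{AB16}. Continuity of $f$ refers to the metric topology; the degenerate example at the end of \cite[\S4]{AB16} is not continuous in this sense.

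Projection to $B$ is $1$-Lipschitz and is an isometry on each leaf $B\times\{\varphi\}$. The fiber over each point of $Z$ collapses to a point. If $f(p)>0$, then on small neighborhoods of $(p,\varphi)$ the metric is bi-Lipschitz to the product metric of $B\times(f(p)\cdot F)$, with constants tending to $1$. We call this the \emph{infinitesimal product property}. It follows that $B\times_fF$ is complete if and only if $B$ and $F$ are.

A curve from $(p,\varphi)$ to $(q,\psi)$ that passes over $z\in Z$ has length at least $|pz|+|zq|$. This value is approached by curves that move in the fiber only over $z$. Together with the length formula, this gives
\begin{equation}\label{assoc}
(B\times_fF)\times_{fg}F'=B\times_f(F\times_gF').
\end{equation}

\begin{lem}[Fiber independence; cf.\ {\cite[\S4]{AB16}}]\label{indep}
There is a function $\rho(p,q,\theta)$, depending only on $(B,f)$, and continuous and nondecreasing in $\theta\ge0$, such that
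\[
|(p,\varphi)\,(q,\psi)|=\rho(p,q,|\varphi\psi|).
\]
\end{lem}

\begin{proof}
Let $\rho(p,q,\theta)$ be the distance from $(p,0)$ to $(q,\theta)$ in $B\times_f\R$. It is $f(q)$-Lipschitz in $\theta$. A fiber component of length $\ell>0$ and speed $v_F$ can be replaced by any curve of length $\ell^*\le\ell$, in any fiber, traversed with speed $(\ell^*/\ell)v_F$. This does not increase length. Monotonicity and both inequalities in the formula follow.
\end{proof}

The next argument is the one used for cones in \cite{AKP}.

\begin{lem}\label{model}
If $B\times_fM^K\in\CBB^\kappa$ and $F\in\CBB^K$, then $B\times_fF\in\CBB^\kappa$.
\end{lem}

\begin{proof}
Given $\varphi_0,\dots,\varphi_3\in F$, there are $\tilde\varphi_i\in M^K$ with $|\tilde\varphi_0\tilde\varphi_i|=|\varphi_0\varphi_i|$ and $|\tilde\varphi_i\tilde\varphi_j|\ge|\varphi_i\varphi_j|$. Indeed, increase the three model angles at $\varphi_0$, keeping each $\le\pi$, until their sum is $2\pi$. If $K>0$, first shrink $F$ slightly so that the angles are defined, and then pass to a limit.

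By Lemma \ref{indep}, any quadruple in $B\times_fF$ is related in the same way to a quadruple in $B\times_fM^K$, and hence to one in $M^\kappa$. This implies $(1+3)^\kappa$ and the diameter bound.
\end{proof}

\section{Base and warping function}

\begin{thm}[Necessity of (1) and (2)]\label{nec12}
If $B\times_fF\in\CBB^\kappa$, then conditions \emph{(1)} and \emph{(2)} of Theorem \ref{main} hold.
\end{thm}

\begin{proof}\setcounter{claim}{0}
The horizontal leaves show that $B\in\CBB^\kappa$. Let $J=[-\theta_0,\theta_0]$, where $2\theta_0$ is a nonzero distance in $F$. Finite subsets of $J$ map to $F$ with arbitrarily small distortion. Hence $B\times_fJ\in\CBB^\kappa$ by Lemma \ref{indep}, and we may take $F=J$.

\begin{claim}
Suppose $[pq]$ extends beyond $q$ and misses $Z$. Put $s=|pq|>0$ and $A=\int_{[pq]}f^{-2}$. Then, as $\theta\to0$,
\begin{equation}\label{expand}
\rho(p,q,\theta)=s+\frac{\theta^2}{2A}+o(\theta^2).
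\end{equation}
\end{claim}

Put $c=\theta/A$. For the upper bound, follow $[pq]$ at unit speed with fiber speed $c/f^2$. For the lower bound, take curves that minimize up to $\theta^3$. After reparametrization their projections $\gamma_B$ converge uniformly to $[pq]$, by Lemma \ref{mid}(a), and their lengths tend to $s$. So $\int_{\gamma_B}f^{-2}\to A$. Now integrate the Cauchy--Schwarz inequality
\[
\sqrt{v_B^2+f^2v_F^2}\ge v_B\sqrt{1-c^2/f^2}+c\,v_F
\]
to get length at least $s-c^2A/2+c\theta+o(\theta^2)$.

\begin{claim}
In the same situation,
\begin{equation}\label{harm}
f(p)f(q)A\le\sn s.
\end{equation}
\end{claim}

Let $\alpha$ be the extended unit-speed geodesic with $\alpha(0)=p$, and regard $A$ as a function of $s$. By (T1), the function $\md\rho(p,\alpha(s),\theta)-\md s$ is $\kappa$-concave in $s$. Dividing by $\theta^2/2$ and using (\ref{expand}), we find that the $C^1$ function $k=\sn/A$ is $\kappa$-concave. Therefore
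\[
k'\sn-k\cs=-\Bigl(\frac{\sn}{(f\circ\alpha)A}\Bigr)^2
\]
is nonincreasing. Its limit at $0$ is $-f(p)^2$, which proves the claim.

\begin{claim}
$f$ is $\kappa$-concave.
\end{claim}

Along a geodesic of $B$, either $f\equiv0$ or $f$ has no interior zero. Otherwise, changing leaves at an interior zero would produce branching geodesics in $B\times_fJ$. So if the claim fails, there are a short interior subsegment $[pq]$ and a solution $y$ of $y''+\kappa y=0$ along it, with $y=f>0$ at the ends and $y>f>0$ between them. But $y(0)y(s)\int_0^sy^{-2}=\sn s$, contradicting (\ref{harm}).

\begin{claim}
$|\nabla^+f|(p)\le|\nabla^-f|(p)$ for $p\notin Z$.
\end{claim}

Suppose $|\nabla^-f|(p)<a<b<|\nabla^+f|(p)$. We estimate $\Delta(\theta)=\rho(p,p,\theta)=f(p)\theta+o(\theta)$ to third order in two ways.

Near $p$ we have $f\ge a\,r$, where $r=f(p)/a-\dist_p$. So near $(p,0)$, the map to the Euclidean plane with polar coordinates $(r,a\theta)$ does not increase lengths. Hence
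\begin{equation}\label{lower}
\Delta(\theta)\ge\frac{2f(p)}a\sin\frac{a\theta}2=f(p)\theta\Bigl(1-\frac{a^2\theta^2}{24}+o(\theta^2)\Bigr).
\end{equation}

By (T2) and a slight shortening, there is a short geodesic $[pq]$ as in Claim 1 with $f(q)-f(p)\cs s>b\sn s$. Let $\psi$ be the model angle at $(p,0)$ between $(q,0)$ and $(p,\pm\theta)$. The law of cosines reads
\[
\md\rho(p,q,\theta)=\md s+\cs s\,\md\Delta(\theta)-\sn s\,\sn\Delta(\theta)\cos\psi .
\]
By (\ref{expand}) and (\ref{harm}),
\[
-\cos\psi\ge\frac\theta2\cdot\frac{f(q)-f(p)\cs s}{\sn s}+o(\theta).
\]
Thus $\psi\ge(\pi+b\theta)/2$ for small $\theta$. By $(1+3)^\kappa$, the model angle at $(p,0)$ between $(p,\theta)$ and $(p,-\theta)$ is at most $\pi-b\theta$. That is, $\sn(\Delta(2\theta)/2)\le\sn\Delta(\theta)\cos(b\theta/2)$, and so
\[
\log\frac{\Delta(2\theta)}{2\theta}\le\log\frac{\Delta(\theta)}\theta-\frac{b^2\theta^2}8+o(\theta^2).
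\]
Summing over $\theta/2,\theta/4,\dots$ gives $\Delta(\theta)\le f(p)\theta\,(1-b^2\theta^2/24+o(\theta^2))$. This contradicts (\ref{lower}).
\end{proof}

\section{Curvature of the fiber}

Condition (2) implies that a descent of $f$, once begun, can be continued. The following lemma does the work that quasigeodesics do in \cite{AB16}.

\begin{lem}[Descent]\label{descent}
Assume conditions \emph{(1)} and \emph{(2)}. Let $p\notin Z$, $a>0$, and $y=f(p)\cs-a\sn$. Suppose $y\ge0$ and $y'\le0$ on $[0,r]$, $r>0$. Suppose that
\[
f(x)<y(|px|)\quad\text{for some $x$ with }|px|\le r,
\]
as is the case when $a<|\nabla^-f|(p)$. Then there is such an $x$ with $|px|=r$ or $f(x)=0$.
\end{lem}

\begin{proof}
Note that $r<\varpi^\kappa/2$. On the complete space $\{\dist_p\le r\}$, the function $G=f-y\circ\dist_p$ is continuous and bounded below, and takes a value $-\eta<0$. Choose $0<\eps<\eta\cs r/\sn r$. Ekeland's variational principle \cite{E} gives a point $x$ with $G(x)\le-\eta$ and $G\ge G(x)-\eps\dist_x$. Since $G(p)=0$, we have $s=|px|>0$.

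Suppose $s<r$ and $f(x)>0$. Then $|\nabla^-f|(x)\le-y'(s)+\eps$. On the other hand, by (\ref{secant}),
\[
|\nabla^+f|(x)\ge\frac{y(0)-(y(s)-\eta)\cs s}{\sn s}=-y'(s)+\eta\frac{\cs s}{\sn s}>-y'(s)+\eps .
\]
This contradicts (2).
\end{proof}

\begin{thm}[Necessity of (3)]\label{nec3}
If $W=B\times_fF\in\CBB^\kappa$, then condition \emph{(3)} of Theorem \ref{main} holds, and so do the assertions about $\kappa$ and $\kappa_F$ in Theorem \ref{const}.
\end{thm}

\begin{proof}\setcounter{claim}{0}
We know that $F$ is complete and that (1) and (2) hold. For $p\notin Z$ and $0<a<|\nabla^-f|(p)$, let $y$ be as in Lemma \ref{descent}, and put
\[
k=a^2+\kappa f(p)^2=(y')^2+\kappa y^2 .
\]
If $k>0$, then $y$ decreases to a zero $r<\varpi^\kappa/2$, and $f(p)=\sqrt k\sn r$. The lemma gives a point of $Z$ at distance less than $r$ from $p$. Thus
\begin{equation}\label{kpos}
k>0\quad\Longrightarrow\quad Z\ne\emptyset\ \text{ and }\ \sqrt k\,\sn\dist_Z(p)<f(p).
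\end{equation}

\begin{claim}
The theorem holds if $Z=\emptyset$.
\end{claim}

Put $m=\inf f$. By (\ref{kpos}), always $k\le0$. If $\kappa\ge0$, this forces $|\nabla^-f|\equiv0$, so $f$ is constant; then $\kappa=0$ by concavity. If $\kappa<0$, then $y$ decreases to $\sqrt{k/\kappa}$ in finite or infinite time. Lemma \ref{descent} gives $m\le\sqrt{k/\kappa}$, that is, $k\le\kappa m^2$. In either case $|\nabla^-f|^2+\kappa f^2\le\kappa m^2$ everywhere. Hence $\kappa_F=\kappa m^2$, and $\log f$ is $\sqrt{-\kappa}$-Lipschitz.

Choose $p_n$ with $f(p_n)\to m$. For any fixed $C$, we have $f\ge(1-o(1))f(p_n)$ within distance $Cf(p_n)$ of $p_n$. This is clear if $m>0$, and follows from the bound on $\log f$ if $m=0$. Therefore $\rho(p_n,p_n,\theta)/f(p_n)\to\theta$. Since $f(p_n)^{-1}W\in\CBB^{\kappa f(p_n)^2}$, quadruples in $F$ satisfy $(1+3)^{\kappa m^2}$.

\smallskip
From now on $Z\neq\emptyset$. Put $R=\dist_Z$ and
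\[
L=\limsup_{R(p)\to0^+}\frac{f(p)}{\sn R(p)}\in[0,\infty].
\]
Choose $p_n$ with $R_n=R(p_n)\to0^+$ and $L_n=f(p_n)/\sn R_n\to L$. Choose constant-speed curves $\alpha_n:[0,1]\to B$ from $Z$ to $p_n$, of lengths $\ell_n=(1+o(1))R_n$.

\begin{claim}
$L<\infty$, and for $r,r'\in[0,1]$,
\begin{equation}\label{conelim}
\liminf\frac{|(\alpha_n(r),\varphi)\,(\alpha_n(r'),\varphi')|^2}{R_n^2}\ge r^2+r'^2-2rr'\cos\min\{L|\varphi\varphi'|,\pi\}.
\end{equation}
\end{claim}

Apply Lemma \ref{descent} at $p_n$ with $y(s)=L_n\sn(R_n-s)$ on $[0,R_n]$. Neither alternative in its conclusion is possible. Hence $f\ge L_n\sn(R_n-\dist_{p_n})$ on the ball of radius $R_n$ about $p_n$. So
\[
(b,\varphi)\mapsto(\max\{R_n-|p_nb|,0\},\varphi)
\]
is a $1$-Lipschitz map from $W$ to $[0,R_n]\times_{L_n\sn}F$. Since $R_n-|p_n\alpha_n(r)|=(r+o(1))R_n$, we obtain (\ref{conelim}), where $L=\infty$ is allowed if $\varphi\ne\varphi'$.

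If $L=\infty$, take three distinct points $\varphi_i\in F$. The three model angles at $\alpha_n(0)$ between the points $(p_n,\varphi_i)$ tend to $\pi$, contradicting $(1+3)^\kappa$.

\begin{claim}
$f\le L\sn\circ R$ on $B$. In particular $L>0$.
\end{claim}

Fix $p\notin Z$. By (T2) there are geodesics $[pq_j]$ of lengths $l_j<\varpi^\kappa$, with $l_j\to R(p)$ and $R(q_j)\to0$. For small $s>0$, let $x_j\in[pq_j]$ be at distance $R(p)-s$ from $p$. Then $R(x_j)\to s$, and concavity gives
\[
f(x_j)\sn l_j\ge f(p)\sn(l_j-R(p)+s).
\]
Let $j\to\infty$, divide by $\sn s$, and let $s\to0$.

\begin{claim}
$F\in\CBB^{L^2}$, and $L^2=\kappa_F=\sup_Z|\nabla^+f|^2$.
\end{claim}

By Claim 3, the map $(s,\varphi)\mapsto(\alpha_n(s/\ell_n),\varphi)$ from $[0,\ell_n]\times_{L\sn}F$ to $W$ is $1$-Lipschitz. So in (\ref{conelim}) the limit exists and equality holds. Thus the unit ball of $\cone(L\cdot F)$ satisfies $(1+3)^0$, and by scaling so does the whole cone. Hence $F\in\CBB^{L^2}$.

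By (\ref{kpos}) and Claim 3, always $k\le L^2$. Also $\kappa f^2\le L^2$, since $\kappa\sn^2\le1$. Therefore $\kappa_F\le L^2$. Along $\alpha_n$, the function $f$ rises from $0$ to $(L+o(1))\ell_n$. So there are points with $0<f=o(1)$ and $|\nabla^+f|\ge L-o(1)$, and $\kappa_F=L^2$. Finally, $|\nabla^+f|\le L$ on $Z$ by Claim 3, while $|\nabla^+f|(\alpha_n(0))\ge L-o(1)$ by (\ref{secant}).
\end{proof}

\section{Doubling a strip}\label{sec:double}

We turn to sufficiency.

\begin{defn}
$(B,f)$ is a \emph{$(\kappa,K)$-pair} if $B$ and $f$ are as in Theorem \ref{main}, conditions (1) and (2) hold, and $|\nabla^+f|^2+\kappa f^2\le K$ on $B-Z$.
\end{defn}

\subsection{Passing to the ultrapower}
Let $\Lip_pf$ be the limit of the Lipschitz constants of $f$ on balls shrinking to $p$.

\begin{lem}\label{ultra}
Let $(B,f)$ be a $(\kappa,K)$-pair. Then $f$ is Lipschitz on bounded sets, its extension $f^\omega$ to $B^\omega$ is $\kappa$-concave, and $B\times_f\R$ embeds isometrically in $B^\omega\times_{f^\omega}\R$. Moreover:
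\begin{enumerate}
\item[(S)] If $f^\omega(p)>0$, then $|\nabla^-f^\omega|(p)=\Lip_pf^\omega$ and $(\Lip_pf^\omega)^2+\kappa f^\omega(p)^2\le K$.
\item[(A)] Given $p,q\in B^\omega$ and $m\ge1$, the following map on $(B^\omega)^m$ has closed image:
\[
(b_1,\dots,b_m)\mapsto\bigl(f^\omega(b_i),\,|b_ib_j|,\,|b_ip|,\,|b_iq|\bigr)_{i,j}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Along unit-speed curves, the upper right derivative of $f$ is at most $\sqrt{|K|}+\sqrt{|\kappa|}f$ wherever $f>0$. By Gronwall's inequality $f$ is bounded, and hence Lipschitz, on bounded sets. Concavity of $f^\omega$ follows from Lemma \ref{mid}.

Given a curve in $B^\omega\times\R$, take a fine partition. Replace the base points of its vertices by their $n$th representatives in $B$, and join these by almost shortest curves. Since $f$ is Lipschitz on bounded sets, for $\omega$-almost all $n$ this increases length arbitrarily little. So the embedding is isometric.

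For (S), let $p=(p_n)$ and $0<a<\Lip_pf^\omega$; the case $\Lip_pf^\omega=0$ is immediate. Fix a small $r>0$. Since $B$ is intrinsic, for $\omega$-almost all $n$ there is $q_n$ with $|p_nq_n|<r^2$ and $|\nabla^+f|(q_n)>a$. Then $a^2+\kappa f(q_n)^2\le K$ and $|\nabla^-f|(q_n)>a$. The closed $r$-ball about $q_n$ misses $Z$, so Lemma \ref{descent} gives $x_n$ with $|q_nx_n|=r$ and $f(x_n)<f(q_n)\cs r-a\sn r$. The point $x=(x_n)$ satisfies
\[
|px|=r+O(r^2),\qquad f^\omega(x)\le f^\omega(p)-ar+O(r^2).
\]
Letting $r\to0$ and then $a\to\Lip_pf^\omega$ proves (S).

For (A), fix a point in the closure of the image. For each $n$, choose a tuple in $B$ whose data relative to $p_n,q_n$ are nearest to that point, up to an error $1/n$. The ultralimit of these tuples realizes the point.
\end{proof}

For the rest of this section, $(B,f)$ denotes the ultrapower of a $(\kappa,K)$-pair. Thus $B$ is geodesic, and (S) and (A) hold.

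\subsection{Strips}
Put $I^\kappa=[-\varpi^\kappa/2,\varpi^\kappa/2]$, meaning $\R$ if $\kappa\le0$. Let $X=I^\kappa\times_{\cs}B$, with points $(t,b)$. Since $I^\kappa\times_{\cs}M^\kappa$ is the three-dimensional model space, Lemma \ref{model} gives $X\in\CBB^\kappa$. Any two points of $X$ lie in a subspace $I^\kappa\times_{\cs}\alpha$, where $\alpha$ is a geodesic of $B$. This subspace is isometric to a strip or lune in $M^\kappa$. So $X$ is geodesic, and
\begin{equation}\label{cos}
\md|(t,b)\,(t',b')|=\md(t-t')+\cs t\,\cs t'\,\md|bb'|.
\end{equation}

Put $u(t,b)=f(b)\cs t$ and $w(t,b)=\sn t$. These functions are Lipschitz on bounded sets. On $I^\kappa\times_{\cs}\alpha$, the functions $\sn t$ and $y(s)\cs t$, where $y''+\kappa y=0$, satisfy this same equation along geodesics. Taking for $y$ the upper tangential supports of $f\circ\alpha$ and using Lemma \ref{mid}(b), we see that $u$, $w$ and $-w$ are $\kappa$-concave on $X$.

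For $\eps>0$, define the \emph{strip} and its \emph{faces} by
\[
S=\{|w|\le\eps u\},\qquad E=\{w=\eps u\},\qquad\bar E=\{w=-\eps u\}.
\]
Put $h=\eps u-w$. We identify $E\cap\bar E$ with $Z$, and take $\eps$ so small that $E\ne Z$.

By concavity, $S$ contains every geodesic of length $<\varpi^\kappa$ with ends in $S$. If $x,y\in S$ and $|xy|=\varpi^\kappa$, then concavity gives $u(x)+u(y)\le0$, so $x,y\in Z$. Concavity also shows that geodesics with ends in $S-Z$ miss $Z$, and that $B-Z$ is dense in $B$. Hence $S-Z$ is dense in $S$, $E-Z$ is dense in $E$, and $S\in\CBB^\kappa$.

At $z=(t,b)\in E-Z$ we have $\partial_th=-1/\cs t$ and $1/\cs^2t=1+\kappa\eps^2f(b)^2$. By (S) and the infinitesimal product property,
\begin{equation}\label{slopeh}
L:=\Lip_zh=|\nabla^-h|(z),\qquad 0<L^2=\frac1{\cs^2t}+\eps^2(\Lip_bf)^2\le1+K\eps^2,
\end{equation}
where the slopes are taken in $X$.

\begin{lem}[Reflection law]\label{reflect}
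Let $p,q\in S-E$, and let $z\in E-Z$ be a local minimum point of $\dist_p+\dist_q$ on $E$, with $|zp|,|zq|<\varpi^\kappa/2$. Let $\xi,\eta$ be the directions of geodesics $[zp],[zq]$. Then there is $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] $c\,d_zh(v)=\langle\xi,v\rangle+\langle\eta,v\rangle$ for all $v\in T_zX$.
\item[(b)] Let $Y=\lim_\omega(nX,z)$ and $H=\lim_\omega nh$. For any unit vector $\zeta\in T_zX$, the rays $\xi,\eta,\zeta$ lie in a subspace $\Pi=\R\xi+\R\eta+\R_{\ge0}\zeta$ of $Y$, isometric to a Euclidean space or half-space, on which $cH=\langle\xi+\eta,\cdot\,\rangle$.
\item[(c)] The numbers $d_zh(\xi)$ and $d_zh(\eta)$ have a common value $\beta>0$, and
\[
d_zu(\xi)+d_zu(\eta)\le\frac{2\beta K\eps}{1+K\eps^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}\setcounter{claim}{0}
Write $z=(t,b)$ and $\ell(v)=\langle\xi,v\rangle+\langle\eta,v\rangle$. Since $h(z)=0$ and $h(p),h(q)>0$, concavity gives $d_zh(\xi),d_zh(\eta)>0$.

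\begin{claim}
If $v,v^*$ are polar, then $d_zh(v)+d_zh(v^*)\le0$.
\end{claim}

By (\ref{slopeh}) there are $x_n\to z$ and $\delta_n\to0^+$ such that, with $r_n=|zx_n|>0$, we have $h(x_n)\le-(L-\delta_n^2)r_n$, and $h$ is $(L+\delta_n^2)$-Lipschitz on the $2r_n$-ball about $z$. Let $\nu_n$ be the direction of $[zx_n]$. If $\gamma$ is a unit-speed geodesic from $z$ with direction $v$, hinge comparison gives
\[
h(\gamma(\delta_nr_n))\le h(x_n)+(L+\delta_n^2)\,|x_n\,\gamma(\delta_nr_n)|\le\delta_nr_n\bigl(-L\langle\nu_n,v\rangle+O(\delta_n)\bigr).
\]
So $d_zh(v)\le\liminf(-L\langle\nu_n,v\rangle)$. By homogeneity and density, this holds for all $v\in T_zX$. Adding the inequalities for $v$ and $v^*$ proves the claim.

\begin{claim}
There is $c\ge0$ with $\ell\le c\,d_zh$.
\end{claim}

Put $G=\dist_p+\dist_q$. By (\ref{cos}), $\partial_tG$ exists and is continuous near $z$. A point $y\in X$ near $z$ is carried to a point $y'\in E$ by changing its first coordinate by $(\cs t+o(1))h(y)$. With $c=\cs t\cdot\partial_tG(z)$, we get
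\[
G(z)\le G(y')=G(y)+c\,h(y)+o(|zy|).
\]
Since $d_zG\le-\ell$, this gives $\ell\le c\,d_zh$. As $\ell(\xi)\ge0$ and $d_zh(\xi)>0$, we have $c\ge0$.

\smallskip
Now for every polar pair,
\[
0\le\ell(v)+\ell(v^*)\le c\,\bigl(d_zh(v)+d_zh(v^*)\bigr)\le0 .
\]
So equality holds throughout, and $\ell=c\,d_zh$ by (T3). If $c=0$, then $\xi$ and $\eta$ are polar, contradicting Claim 1. This proves (a).

Take $v=\xi$, with $|\xi^*|\le1$. The nonnegative numbers $\langle\xi,\xi\rangle+\langle\xi,\xi^*\rangle$ and $\langle\eta,\xi\rangle+\langle\eta,\xi^*\rangle$ have sum zero. Hence $\langle\xi,\xi^*\rangle=-1$, and the ray $\xi$ extends to a line in $T_zX\subset Y$. So does $\eta$. Applying (T4) at most twice, we get $Y=V\times Y'$, where $V$ is a Euclidean space spanned by these lines.

The ray $\zeta$ projects to a ray or a point of $Y'$. Let $\Pi$ be the product of $V$ with this projection. On $\Pi$, the function $cH-\langle\xi+\eta,\cdot\,\rangle$ is continuous and concave. By (a) it vanishes on the two lines, so it is invariant under translation along them. It also vanishes on the ray $\zeta$. This proves (b).

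By (a), $d_zh(\xi)=d_zh(\eta)=\beta$, where $2c\beta=|\xi+\eta|^2$. Since $H$ is $L$-Lipschitz, (b) gives $|\xi+\eta|\le cL$. Thus $c\ge2\beta/L^2$.

Let $e$ be the direction at $z$ in which the first coordinate increases and $b$ is fixed. That coordinate is $1$-Lipschitz on $X$ and has unit rate along $\pm e$. So by first variation its differential is $\langle e,\cdot\,\rangle$. Hence
\[
d_zw(\xi)+d_zw(\eta)=\cs t\cdot\ell(e)=\cs t\cdot c\,d_zh(e)=-c .
\]
Since $\eps u=h+w$, we obtain $\eps(d_zu(\xi)+d_zu(\eta))=2\beta-c\le2\beta(1-L^{-2})$. Now (c) follows from (\ref{slopeh}).
\end{proof}

\subsection{The double}
Let $D=S_1\cup S_2$ be two copies of $S$ glued along $E$. Each copy is isometrically embedded. For $p\in S_1$ and $q\in S_2$,
\[
|pq|=\inf_{z\in E}(|pz|+|zq|).
\]
By (A) and (\ref{cos}) the infimum is attained. We call a minimizer a \emph{crossing point}. Likewise, each point of $S$ has a nearest point in $E$.

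\begin{thm}[Doubling]\label{double}
Each $z_0\in E-Z$ has a neighborhood in $D$ in which $(1+3)^\kappa$ holds.
\end{thm}

\begin{proof}\setcounter{claim}{0}
Choose $r>0$ so that $100r<\varpi^\kappa$ and the $100r$-ball about $z_0$ misses $Z$. All the constructions below stay in that ball.

\begin{claim}
Let $z\in E$ with $|z_0z|\le2r$. Let $\sigma:[s_0,4r]\to S$ be a radial curve of $S$ with respect to $z$, starting in $E$. Then $\sigma$ lies in $E$.
\end{claim}

This is the analogue of the invariance of extremal subsets under gradient flows \cite{Pt07}. Put $\delta=\dist_E\circ\sigma$, and suppose $0<\delta(s)<s_0/2$. Let $y=\sigma(s)$, and let $z'\in E$ be nearest to $y$. Apply Lemma \ref{reflect}(a) at $z'$, with $p=q=y$ and $\xi=\eta$. Since $h\ge0$ along $[z'z]$, the angle between $[z'y]$ and $[z'z]$ is at most $\pi/2$.

Thus $\dist_z$ has nonpositive initial derivative along $[z'y]$. This geodesic stays at distance $\ge s_0/2$ from $z$, so along it $\dist_z''\le\Lambda$ for some $\Lambda=\Lambda(s_0,\kappa)>0$. If $v$ is the direction of $[yz']$ at $y$, it follows that
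\[
\langle\nabla_y\dist_z,v\rangle\ge d_y\dist_z(v)\ge-\Lambda\delta(s).
\]
So the upper right derivative of $\delta$ at $s$ is at most $-\langle\sigma^+(s),v\rangle\le\Lambda\delta(s)$. Since $\delta(s_0)=0$, Gronwall's inequality gives $\delta\equiv0$.

\begin{claim}
Let $p\in S_1-E$ and $q\in S_2-E$ be within $r$ of $z_0$, with crossing point $z$. Then for every $x\ne z$ within $2r$ of $z_0$,
\[
\ma(z;p,x)+\ma(z;q,x)\le\pi .
\]
\end{claim}

By symmetry and continuity we may assume $x\in S_2-E$. Identify each copy with $S$, and let $\xi,\eta,\zeta$ be the directions of $[zp],[zq],[zx]$. Put $\alpha=\angle(\eta,\zeta)$. Since $\alpha\ge\ma(z;q,x)$, it suffices to prove that $\ma(z;p,x)\le\pi-\alpha$ in $D$. We may assume $\alpha>0$.

Take $\Pi$ from Lemma \ref{reflect}(b). There $H$ is linear, and $H(-\eta)<0<H(\zeta)$. So there is a unit vector $v\in\Pi$ between $-\eta$ and $\zeta$ with $H(v)=0$. Then $\langle\xi,v\rangle=\langle-\eta,v\rangle$. Therefore the angles $\alpha_1=\angle(\xi,v)$ and $\alpha_2=\angle(v,\zeta)$ satisfy
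\[
\alpha_1+\alpha_2=\pi-\alpha .
\]

Represent $v$ by points $y_n\in X$. Along $\omega$ we have $n|zy_n|\to1$ and $nh(y_n)\to0$. After changing first coordinates by $o(1/n)$, we may assume $y_n\in E$. For each $T>0$, the triangle inequality through the point of $[zp]$ at distance $T/n$ from $z$ gives
\[
\lim\nolimits_\omega n(|py_n|-|pz|)\le|v-T\xi|-T .
\]
The right side tends to $-\cos\alpha_1$ as $T\to\infty$. Hence $\lim_\omega\ma(z;p,y_n)\le\alpha_1$. In the same way, $\lim_\omega\ma(z;x,y_n)\le\alpha_2$.

Draw a hinge $\tilde p\tilde z\tilde x$ in $M^\kappa$ with sides $|zp|,|zx|$ and angle $\pi-\alpha$. The ray from $\tilde z$ that divides this angle into $\alpha_1$ and $\alpha_2$ meets $[\tilde p\tilde x]$ at a point $\tilde y$, with $0<s=|\tilde z\tilde y|\le4r$. Let $\sigma_n$ be the radial curve of $S$ with respect to $z$ that starts at $y_n$. By Claim 1, $\sigma_n(s)\in E$. So by (T5),
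\[
|px|_D\le\lim\nolimits_\omega\bigl(|p\,\sigma_n(s)|+|\sigma_n(s)\,x|\bigr)\le|\tilde p\tilde y|+|\tilde y\tilde x|=|\tilde p\tilde x| .
\]
This proves the claim.

\smallskip
Now take four distinct points $q,x_1,x_2,x_3$ at distance less than $r$ from $z_0$. By continuity we may assume that none lies in $E$, and by symmetry that $q\in S_2$. One at a time, replace each $x_i\in S_1-E$ by a crossing point for $x_i$ and $q$. Crossing points lie within $2r$ of $z_0$. By Claim 2 and (\ref{alex}), no model angle at $q$ decreases. The final quadruple lies in $S_2$, where $(1+3)^\kappa$ holds.
\end{proof}

\section{Curvature of the warped product}

\begin{thm}[Interval fiber]\label{interval}
If $(B,f)$ is a $(\kappa,K)$-pair, then so is $(B\times_fI^K,\ f\cdot\cs^K)$.
\end{thm}

\begin{proof}\setcounter{claim}{0}
Write $g=\cs^K$. Where $fg>0$, the infinitesimal product property gives
\[
|\nabla^\pm(fg)|^2=g^2|\nabla^\pm f|^2+(g')^2 .
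\]
So $fg$ satisfies (2), and $|\nabla^+(fg)|^2+\kappa(fg)^2\le Kg^2+(g')^2=K$. It remains to prove (1). This condition passes to isometrically embedded complete intrinsic subspaces. By Lemmas \ref{ultra} and \ref{indep}, we may therefore replace $(B,f)$ by its ultrapower and use Section \ref{sec:double}.

Fix $0<\theta_0<\varpi^K/2$, and put $J=[-\theta_0,\theta_0]$ and $\eps=\theta_0/N$, with $N$ large. Form a space $P$ from copies $S_1,\dots,S_N$ of the strip, gluing the face $E$ of $S_k$ to the face $\bar E$ of $S_{k+1}$ by $(t,b)\mapsto(-t,b)$. Call the common face $E_k$. All the strips share $Z$. Folding $P$ onto one strip shows that each $S_k$ is isometrically embedded.

On $S_k-Z$ put
\[
\theta=\theta_k+w/u,\qquad\theta_k=-\theta_0+(2k-1)\eps\quad(1\le k\le N).
\]
This defines a continuous function $\theta:P-Z\to J$. Let $g_N>0$ be the piecewise linear interpolant of $g$ at the nodes $-\theta_0+2k\eps$. Put $\Phi=u\cdot g_N(\theta)$ on $P-Z$, and $\Phi=0$ on $Z$. On $S_k$ we have $\Phi=g_N(\theta_k)u+g_N'(\theta_k)w$. So $\Phi$ is Lipschitz on bounded sets and $\kappa$-concave on each strip.

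\begin{claim}
$\Phi$ is $\kappa$-concave along geodesics in $P-Z$.
\end{claim}

Near a point $z\in E_k-Z$, the space $P$ is isometric to the double $D$. Consider a short geodesic through $z$. Each half folds to a geodesic of $S$, along which $h$ is either identically zero or positive at all interior points. So near $z$, either the geodesic lies in one strip, or it passes from one copy of $S-E$ to the other with crossing point $z$. Only the second case needs attention, and there Lemma \ref{reflect} applies.

Let $\theta_*=\theta(z)$. On the two copies of $S$,
\[
\Phi=g(\theta_*)u+g_\pm h,\qquad g_\pm=\frac{g(\theta_*\pm2\eps)-g(\theta_*)}{2\eps}.
\]
The addition formula gives $g_++g_-=-2K(\sn^K\eps)^2g(\theta_*)/\eps$. By Lemma \ref{reflect}(c), the two derivatives of $\Phi$ along the geodesic, taken away from $z$, have sum at most
\[
\frac{2\beta g(\theta_*)}\eps\Bigl(\frac{K\eps^2}{1+K\eps^2}-K(\sn^K\eps)^2\Bigr).
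\]
This is nonpositive, because $\tan x\ge x$ for $0\le x<\pi/2$ and $\tanh x\le x$ for $x\ge0$. The claim follows.

\begin{claim}
Any $x,y\in P-Z$ are joined by a geodesic of $P$ that misses $Z$.
\end{claim}

For any $x\in S_i$ and $y\in S_j$ with $i<j$,
\begin{equation}\label{chain}
|xy|=\inf\{|xz_i|+|z_iz_{i+1}|+\dots+|z_{j-1}y|:z_k\in E_k\}.
\end{equation}
By (A) the infimum is attained. In particular, points of $P$ at distance $<\varpi^\kappa$ are joined by geodesics.

Let $x,y\notin Z$; we may assume they share no strip. Since $E_k-Z$ is dense in $E_k$, there is a curve from $x$ to $y$ in $P-Z$ whose length $l\le|xy|+1$ is as close to $|xy|$ as we wish. We push this curve away from $Z$ by Birkhoff's midpoint replacement.

Fix $\lambda>\sqrt{|\kappa|}$, and put $\delta=l/n$. For a chain $x=x_0,\dots,x_n=y$ with steps $\le\delta$, put
\[
\mu_i=e^{-\lambda i\delta}\Phi(x_i),\qquad\mu=\min_i\mu_i .
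\]
Subdividing the curve gives a chain with $\mu\ge\mu_*>0$, where $\mu_*$ does not depend on $n$. Take $n$ so large that $2\delta<\varpi^\kappa$, and that every point within $l$ of $x$ at which $\Phi\ge\mu_*$ has distance more than $2\delta$ from $Z$.

Replace an interior point $x_i$ by the midpoint of a geodesic $[x_{i-1}x_{i+1}]$. The steps remain $\le\delta$. The geodesic misses $Z$, so by Claim 1 the new value of $\mu_i$ is at least $\Gamma\mu$, where
\[
\Gamma=\frac{\cosh(\lambda\delta)}{\cosh(\sqrt{|\kappa|}\,\delta)}>1 .
\]
Doing this for $i=1,\dots,n-1$ in turn raises $\mu$ to at least $\min\{\Gamma\mu,\mu_0,\mu_n\}$. After finitely many repetitions, $\mu=\min\{\mu_0,\mu_n\}$. Then all points of the chain satisfy
\[
\Phi(x_i)\ge2m,\qquad 2m=\min\{\Phi(x),\,e^{-\lambda(|xy|+1)}\Phi(y)\}.
\]
If $n$ is large, then $\Phi\ge m$ on the broken geodesic through the chain, and its length is at most $l$.

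The number $m>0$ depends only on $x$ and $y$. So the infimum in (\ref{chain}) is unchanged by the restriction $\Phi(z_k)\ge m$. By (A), the restricted infimum is attained. Joining the resulting points within the strips gives the required geodesic.

\begin{claim}
$B\times_fI^K\in\CBB^\kappa$, and $fg$ is $\kappa$-concave.
\end{claim}

By Claim 2 and Theorems \ref{double} and \ref{glob}, $(1+3)^\kappa$ holds throughout $P$.

Consider the map $P\to B\times_fJ$ given by $(t,b)\mapsto(b,\theta)$. Over a fixed bounded subset of $B$ it is bijective for large $N$. On $S_k$ we have $\sn t/\cs t=(\theta-\theta_k)f(b)$ with $|\theta-\theta_k|\le\eps$. So $\cs t=1+O(\eps^2)$, and along curves that miss $Z$,
\[
\dot t=\cs^2t\,\bigl(f\dot\theta+(\theta-\theta_k)\dot f\bigr),\qquad|\dot f|=O(v_B).
\]
Hence the map changes the lengths of such curves by a factor $1+O(\eps)$.

In both spaces, distances between points off $Z$ can be computed using curves that miss $Z$. For $P$ this is Claim 2. In $B\times_fJ$, a passage through $z\in Z$ can be replaced by a vertical segment over a nearby point of $B-Z$, reached by horizontal geodesics. The projections to $B$ are uniformly Lipschitz, so only a bounded part of $B$ is involved.

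Therefore, as $N\to\infty$, the metrics of the spaces $P$ converge to that of $B\times_fJ$, and $\Phi\to fg$, uniformly on bounded sets. So $B\times_fJ$ satisfies $(1+3)^\kappa$. By Claims 1 and 2, $fg$ satisfies the midpoint condition of Lemma \ref{mid}(b) for pairs off $Z$, and hence by density for all pairs.

The subspaces $B\times_fJ$ are nested and have dense union in $B\times_fI^K$, so both properties hold in $B\times_fI^K$. This space is complete and intrinsic. It contains a topological disk, so it satisfies the diameter bound. Lemma \ref{mid}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{const}]
Necessity is proved in Theorems \ref{nec12} and \ref{nec3}. Conversely, assume (1)--(3), and put $K=\kappa_F$. Then $(B,f)$ is a $(\kappa,K)$-pair. Apply Theorem \ref{interval} three times. By (\ref{assoc}), we obtain $B\times_fQ\in\CBB^\kappa$, where
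\[
Q=I^K\times_{\cs^K}\bigl(I^K\times_{\cs^K}I^K\bigr).
\]
If $K\le0$, then $Q$ is the three-dimensional model space of curvature $K$. If $K>0$, it is a closed hemisphere of that space. In either case $Q$ contains an isometric copy of $M^K$. So $B\times_fM^K\in\CBB^\kappa$ by Lemma \ref{indep}, and $B\times_fF\in\CBB^\kappa$ by Lemma \ref{model}.

Theorem \ref{const} now follows from Theorem \ref{nec3} and Lemma \ref{ultra}.
\end{proof}

\end{document}
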